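# Complete $p$-adic boundary values

Claude

*Autonomous unpublished manuscript*

Let $K$ be a non-archimedean local field, let $G=GL_{d+1}(K)$, and let $\mathcal X$ be Drinfeld's symmetric space, the complement in $\mathbb P^d$ of the $K$-rational hyperplanes. In this paper we identify the whole dual of $\Omega^d(\mathcal X)$, rather than the subquotients of a filtration, with an explicit space of locally analytic functions. The method works in every characteristic, for every coherent sheaf on $\mathbb P^d$, and on each of the standard affinoids which exhaust $\mathcal X$.

We begin with the earlier work. For $d=1$, Morita ([Mo]) showed that $\Omega^1(\mathcal X)'$ is the space of locally analytic functions on $\mathbb P^1(K)$ modulo constants. For general $d$ and characteristic zero, Schneider and Teitelbaum ([ST]) introduced the transform
$$I:\Omega^d(\mathcal X)'\longrightarrow C^{\rm an}(G,K),\qquad \lambda\longmapsto[g\mapsto\lambda(g\xi)],$$
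where $\xi$ is the standard logarithmic $d$-form, and a companion $I_{\rm o}$ with values in classes of continuous functions on the flag manifold $G/P$. They proved that both maps are injective, and that the image of $I$ is killed by the annihilator $\mathfrak a$ of $\xi$ in the algebra of punctual distributions. They left the determination of the two images open. Their main theorem ([ST] Thm. 8.6) instead computes the $d+1$ subquotients of a filtration.

This description by subquotients was extended to the structure sheaf by Pohlkamp ([Poh]), to all homogeneous vector bundles by Orlik ([Orl]), and to positive characteristic by Linden ([Lin]). For the de Rham complex over a $p$-adic field, the extensions between the constituents were determined by Schraen ([Sch]) for $GL_3(\mathbb Q_p)$ and by Breuil and Qian ([BQ]) in general. The latter characterize $\Omega^k(\mathcal X)$ as the unique coadmissible module with a certain diagram of constituents. As far as we know, none of this work says which functions are boundary values.

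Our main result (Cor. 3.4 and Thm. 6.3) answers this question in three ways. For $K$ of any characteristic, $\Omega^d(\mathcal X)'$ is topologically and $G$-equivariantly isomorphic to each of the following spaces.

**(A)** The locally analytic functions $f(H_0,\dots,H_d)$ of $d+1$ rational hyperplanes which vanish when the hyperplanes have a common point and satisfy
$$\sum_{i=0}^{d+1}(-1)^if(H_0,\dots,\widehat{H_i},\dots,H_{d+1})=0 .$$

**(B)** The space $C^{\rm an}(G,K)^{\mathfrak a=0}$, by means of $I$. In characteristic zero this consists of the locally analytic functions of the columns $v_0,\dots,v_d$ of $g$ which are alternating, are unchanged when a column is scaled, and satisfy
$$f(v_0,v_1,\dots)=f(v_0,v_0+v_1,\dots)+f(v_0+v_1,v_1,\dots),$$
$$\Big(\frac{\partial^2}{\partial g_{aj}\partial g_{bl}}-\frac{\partial^2}{\partial g_{al}\partial g_{bj}}\Big)\frac f{\det}=0\qquad\text{for all }a,b,j,l .$$

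**(C)** The largest subrepresentation of the locally analytic Steinberg representation which is killed by the annihilator of $\Omega^d(\mathcal X)'$ in the enveloping algebra (in characteristic $p$, the hyperalgebra).

It follows that $I_{\rm o}$, too, is an isomorphism onto the target proposed in [ST] Thm. 3.10. The second order equations in (B) are those of Gelfand's general hypergeometric functions ([Gel]). If "locally analytic" is replaced by "locally constant", (A) becomes the description of the dual of $H^d_{DR}(\mathcal X)$ found in [SS] and [IS].

Statement (A) is a special case of a general duality (Thm. 3.2). Let $\mathcal F$ be a coherent sheaf on $\mathbb P^d$, and let $n$ be at least $d$ and at least the regularity of $\mathcal F$. Then the functions $\lambda(s/(v_1\cdots v_n))$, with $s\in H^0(\mathcal F(n))$ and $v_i$ linear forms, are characterized by local analyticity and one evident linear relation. The bound $n\ge d$ cannot be lowered. Moreover, $\lambda$ is continuous on the $m$-th standard affinoid exactly when these functions are analytic and bounded on the open polydiscs of radius $|\pi|^m$.

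The same theorem applies to other families of hyperplanes. In particular it computes the duals of the holomorphic discrete series on the $p$-adic Siegel half space, for which a weaker duality was given in [QY] and [Qi]. Statement (B) also extends to all homogeneous vector bundles (Thm. 4.4). We do not treat bundles on $\mathcal X$ which fail to extend to $\mathbb P^d$, such as those coming from Drinfeld's coverings.

Several ideas come from elsewhere. Pairing a functional with reciprocals of linear forms is the Fantappiè transform, on which Martineau's duality theory in complex analysis rests ([Mar]). The form of Thm. 4.4 is modelled on the globalizations of Harish-Chandra modules in [KS]. We use the partial fractions of Gelfand and Varchenko ([GV]), as does [ST], and the symmetrization map of Borel and Serre ([BS]). Lemma 4.1.i is an analogue of the theorem of Ash and Rudolph on unimodular symbols ([AR]), and Lemma 5.2 is a known fact about the Steinberg module (compare [KaS]). For $GL_3$, a locally analytic substitute for the kernel function of [ST] was found by Gräf ([Grä]).

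Sections 1 and 2 are preparatory. In section 3 we prove the general duality, by extending a function of $n$ linear forms to any number of linear forms with Hartogs' principle. In section 4 we show that analyticity along $G$ forces analyticity at degenerate configurations of hyperplanes. In section 5 we find generators of $\mathfrak a$. In section 6 we pass to $G/P$, prove the main theorem, and locate the filtration of [ST]. Results of [ST] are used only in Thm. 6.3.iii and Cor. 6.4.

## 0. Notations and conventions

The field $K$ has arbitrary characteristic, ring of integers $o$, and uniformizer $\pi$. Fix $d\ge1$ and a vector space $V$ with basis $x_0,\dots,x_d$. Put $V^+=\bigoplus ox_i$ and $\mathbb P^d={\rm Proj}\,{\rm Sym}(V)$. A vector is unimodular if it lies in $V^+\setminus\pi V^+$. Let $G=GL(V)$ and $G_0=GL(V^+)$. We identify $g\in G$ with the basis $(gx_0,\dots,gx_d)$ formed by its columns.

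We write $T$ for the diagonal torus, $N$ for its normalizer, $W=N/T$, and $w_0$ for the longest element of $W$. The lower triangular Borel subgroup is $P$, its unipotent radical is $U$, and the transpose of $U$ is $U^+$.

Let $\Theta$ be the generator of $H^0(\mathbb P^d,\Omega^d(d+1))$ for which
$$\xi(v_0,\dots,v_d):=d\log\frac{v_0}{v_d}\wedge\dots\wedge d\log\frac{v_{d-1}}{v_d}=\frac{\det(v_0,\dots,v_d)\,\Theta}{v_0\cdots v_d}$$
for all nonzero $v_i\in V$. Put $\xi=\xi(x_0,\dots,x_d)$. Then $g\Theta=\det(g)\Theta$.

Let $\mathcal U$ be the algebra of finite order distributions on $G$ supported at $1$. In characteristic zero it is $U(\mathfrak g)$. For a torus $S\subseteq G$, let $\mathcal U^+(S)$ consist of those distributions on $S$ of this kind which kill the constants. For $G'=G$ or $G_0$ put $\mathcal D(G')=\bigoplus_{g\in G'}\delta_g\,\mathcal U$. This algebra acts on $C^{\rm an}(G',K)$ through right translations, and $G'$ also acts by left translations.

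For a coherent sheaf $\mathcal F$ on $\mathbb P^d$ put $M_k=H^0(\mathbb P^d,\mathcal F(k))$. The sheaf is $n$-regular if $H^i(\mathbb P^d,\mathcal F(n-i))=0$ for all $i>0$. It is then $k$-regular, with $M_{k+1}=V\cdot M_k$, for every $k\ge n$ ([Mum] Lecture 14). We always take $n\ge1$.

Duals carry the strong topology. A space of compact type is an inductive limit of a sequence of Banach spaces with injective compact transition maps. The locally analytic functions on a compact manifold form such a space. A closed subspace of a space of compact type is of compact type, and a continuous linear bijection between two such spaces is a topological isomorphism ([NFA] §§8, 16; see also [Lin] §1).

## 1. $\mathcal F(\mathcal X)$ as a completion

In this section we express the continuity of a linear form as a growth condition on its values at algebraic sections. We allow more general families of hyperplanes, since this costs nothing.

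Let $\mathbf C\subseteq V$ be a closed, geometrically irreducible cone which is smooth away from the origin and has a nonzero $K$-point. Put $\mathcal C=\mathbf C(K)\setminus\{0\}$, and let $\mathcal S$ be the compact set of unimodular vectors in $\mathcal C$. The case $\mathbf C=V$ will be called the *Drinfeld case*. For $m\ge0$ put
$$\mathcal X_m=\{z\in\mathbb P^d:\ |v(z)|\ge|\pi|^m\max_j|x_j(z)|\ \text{ for all }v\in\mathcal S\}.$$
As in [SS] §1, these affinoids exhaust the complement $\mathcal X$ of the hyperplanes $v=0$, $v\in\mathcal C$. Thus $\mathcal F(\mathcal X)=\varprojlim\mathcal F(\mathcal X_m)$.

Fix $n$ such that $\mathcal F$ is $n$-regular. Choose a lattice $M_n^+\subset M_n$, and let $M_k^+={\rm Sym}^{k-n}(V^+)M_n^+$, a lattice in $M_k$ for $k\ge n$. For a finite nonempty $E\subset\mathcal S$ let $\mathbb P_E$ be the affine variety obtained by removing the hyperplanes $v=0$, $v\in E$. The space of algebraic sections is
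$$\mathcal F_{\rm alg}=\varinjlim_E\mathcal F(\mathbb P_E).$$
Its elements are the fractions $s/(v_1\cdots v_k)$ with $k\ge n$, $s\in M_k$ and $v_i\in\mathcal S$.

**Lemma 1:**

*The image of $\mathcal F_{\rm alg}$ is dense in $\mathcal F(\mathcal X_m)$. A linear form $\lambda$ on $\mathcal F_{\rm alg}$ comes from $\mathcal F(\mathcal X_m)'$ if and only if there is a constant $c$ such that*
$$\Big|\lambda\Big(\frac s{v_1\cdots v_k}\Big)\Big|\le c\,|\pi|^{-mk}\qquad\text{for all }k\ge n,\ s\in M_k^+,\ v_i\in\mathcal S .$$

Proof: Let $E$ contain representatives of $\mathcal S$ modulo $\pi^{m+1}$. The functions $\pi^mx_j/v$, for $v\in E$, generate the ring $\mathcal O(\mathbb P_E)$, and $\mathcal X_m$ is the locus where they all have absolute value at most $1$. If $A_E$ is the $o$-algebra they generate, then $\mathcal O(\mathcal X_m)=\widehat{A}_E[1/\pi]$, the completion being $\pi$-adic.

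Let $\Lambda_E$ be the $o$-span of the elements $\pi^{mk}s/(v_1\cdots v_k)$ with $s\in M_k^+$ and $v_i\in E$. It is a finitely generated $A_E$-module which spans $\mathcal F(\mathbb P_E)$. Hence $\mathcal F(\mathcal X_m)=\widehat\Lambda_E[1/\pi]$, which gives the density.

If the estimate holds, then $\lambda$ is bounded on $\Lambda_E$, so its restriction to $\mathcal F(\mathbb P_E)$ extends continuously to $\mathcal F(\mathcal X_m)$. By density the extension does not change when $E$ is enlarged. It therefore agrees with $\lambda$ on $\mathcal F_{\rm alg}$.

Conversely, the functions $\pi^mx_j/v$ have spectral norm at most $1$ on $\mathcal X_m$ for all $v\in\mathcal S$. So the elements $\pi^{mk}s/(v_1\cdots v_k)$ form a bounded subset of $\mathcal F(\mathcal X_m)$. □

The generators $\pi^{m+1}x_j/v$ for $\mathcal X_{m+1}$ have norm at most $|\pi|$ on $\mathcal X_m$. Hence the restriction maps are compact with dense image, and $\mathcal F(\mathcal X)'=\varinjlim\mathcal F(\mathcal X_m)'$ is of compact type ([NFA] §16).

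For $\lambda\in\mathcal F(\mathcal X)'$ we define the *boundary value* $\beta(\lambda):\mathcal C^n\to M_n^*$ by
$$\beta(\lambda)(v_1,\dots,v_n)(s)=\lambda\Big(\frac s{v_1\cdots v_n}\Big).$$

**Lemma 2:**

*Let $\lambda\in\mathcal F(\mathcal X_m)'$, $s\in M_n$ and $v_i^0\in\mathcal S$. At the points $v_i=v_i^0+\pi^m\sum_jX_{ji}x_j$ of $\mathcal S$ with $X_{ji}\in\pi o$, the function $\beta(\lambda)(v)(s)$ is given by a power series in the $X_{ji}$ whose coefficients are bounded by a fixed multiple of $\|\lambda\|$.*

Proof: Expand
$$\frac1{v_i}=\frac1{v_i^0}\sum_{r\ge0}\Big(-\sum_jX_{ji}\frac{\pi^mx_j}{v_i^0}\Big)^r$$
and use that $\pi^mx_j/v_i^0$ has norm at most $1$ on $\mathcal X_m$. □

## 2. Bounded analytic functions on the boundary

We now introduce the rings in which boundary values will be extended, and study the determinant in them.

By a *system of charts* we mean a finite partition of $\mathcal S$ of the following kind. Each piece is the set of $K$-points with all $|X_j|<1$ in a closed polydisc ${\rm Sp}\,K\langle X\rangle$ which is an open affinoid in the rigid space attached to $\mathbf C$. In the Drinfeld case, the *system of level $m$* consists of the residue classes modulo $\pi^{m+1}$, with the coordinates of Lemma 1.2.

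Given a system of charts, let $R_k$ be the ring of functions on $\mathcal S^k$ which, on each product of pieces, are given by an element of $o[[X]][1/\pi]$. It has the following properties.

- It is a finite product of regular domains $R=o[[X]][1/\pi]$. The Gauss norm on each factor is multiplicative and bounds the values at $K$-points. We give $R_k$ the maximum of these norms and write $R_k^\circ$ for its unit ball.
- An element vanishing on a dense subset of $\mathcal S^k$ is zero.
- The map ${\rm Spec}\,R\to\mathbf C^k$ is flat. Indeed, affinoid open subsets of an analytification are flat over the variety, and $o[[X]]$ is a completion of $o\langle X\rangle$.

Since $\mathbf C$ is smooth along the compact set $\mathcal S$, any locally analytic function on $\mathcal S^k$ lies in $R_k$ for a suitable system of charts. In the Drinfeld case one may take the system of level $m$ for large $m$.

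**Lemma 1:**

*Let $v^0\in M_{d+1}(o)$, let $X$ be a square matrix of variables, and let $v=v^0+\pi^mX$ have columns $v_0,\dots,v_d$. Put $R=o[[X]][1/\pi]$.*

*i. If $F\in R$ vanishes at every $X\in M_{d+1}(\pi o)$ with $\det v=0$, then $\det v$ divides $F$ in $R$.*

*ii. There is a $\Delta\in R$ of norm $|\pi|^m$ such that $\Delta V^+\subseteq\sum_io[[X]]\,v_i$.*

Proof: We may multiply $v$ on both sides by constant matrices in $G_0$, and translate $X$ by an element of $M_{d+1}(\pi o)$. So we may assume $v^0={\rm diag}(\pi^{e_1},\dots,\pi^{e_r},0,\dots,0)$ with all $e_i\le m$. Write $v=Dw$ with $D={\rm diag}(\pi^{e_1},\dots,\pi^{e_r},\pi^m,\dots,\pi^m)$.

The matrix $w$ has entries in $o[[X]]$, and its upper left $r\times r$ block $w_{11}$ is invertible over that ring. The Schur complement $Y=X_{22}-X_{21}w_{11}^{-1}w_{12}$ differs from $X_{22}$ by terms of degree at least two in the remaining variables $X'$. Thus $(X',Y)$ is a new system of coordinates for $o[[X]]$, and $\det w$ is a unit times $\det Y$. (If $Y$ is empty, then $\det Y=1$.)

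i. We may assume $F\in o[[X]]$. Write $F=\sum X'^{\alpha}F_{\alpha,j}(Y)$ with $F_{\alpha,j}$ homogeneous of degree $j$. The singular matrices form a cone, so the hypothesis implies that each $F_{\alpha,j}$ vanishes on all singular matrices over $K$. These are Zariski dense in the reduced irreducible hypersurface $\det Y=0$. Hence $\det Y$ divides $F_{\alpha,j}$, and the quotient is integral by Gauss' lemma.

ii. Take $\Delta=\pi^m\det w$. It has norm $|\pi|^m$, and $\Delta\cdot1=v\cdot{\rm adj}(w)\,\pi^mD^{-1}$. □

## 3. The complete boundary value map

In this section we determine the image of $\beta$. Let $e$ be the dimension of the support of $\mathcal F$. We assume throughout that

- no geometric point of the support of $\mathcal F$ is a zero of all elements of $\mathbf C$ (this is automatic in the Drinfeld case);
- $\mathcal F$ is $n$-regular;
- either $n\ge e+1$, or we are in the Drinfeld case and $n\ge d$.

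For a function $\Phi$ of $k$ vectors with values in $M_k^*$, consider the relation
$$({\rm R}_k)\qquad\sum_{i=0}^k\Phi(v_0,\dots,\widehat{v_i},\dots,v_k)(t_i)=0\quad\text{whenever }t_i\in M_k\text{ and }\sum_iv_it_i=0\text{ in }M_{k+1}.$$
Let $\mathcal B_n(\mathcal F)$ be the space of locally analytic maps $\mathcal C^n\to M_n^*$ satisfying $({\rm R}_n)$.

Applying $({\rm R}_n)$ with two adjacent proportional vectors shows that such a map is homogeneous of degree $-1$ in each variable. We therefore regard $\mathcal B_n(\mathcal F)$ as the closed subspace of $C^{\rm an}(\mathcal S^n,M_n^*)$ defined by $({\rm R}_n)$. Dividing $\sum v_it_i=0$ by $v_0\cdots v_n$ shows that every $\beta(\lambda)$ satisfies $({\rm R}_n)$. So, by Lemma 1.2, $\beta$ is a continuous map into $\mathcal B_n(\mathcal F)$.

Let $Z_k\subseteq\mathbf C^k$ be the closed set of tuples with a common zero on the support of $\mathcal F$. Vanishing at a given point of the support is a condition of codimension one on $\mathbf C$. Hence
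$${\rm codim}\,Z_k\ge k-e .$$
In particular $\mathcal S^k\setminus Z_k$ is dense in $\mathcal S^k$ for $k>e$.

For a point $(v_0,\dots,v_k)$ outside $Z_{k+1}$, over any extension of $K$, the Koszul complex
$$\cdots\to\mathcal F(k-1)^{\binom{k+1}2}\to\mathcal F(k)^{k+1}\to\mathcal F(k+1)\to0$$
is exact. The vanishing of the groups $H^i(\mathcal F(k-i))$, respectively $H^i(\mathcal F(k-1-i))$, for $i>0$ gives two facts.

(K1) If $k\ge n$, the map $\kappa:M_k^{k+1}\to M_{k+1}$, $(t_i)\mapsto\sum v_it_i$, is surjective.

(K2) If $k\ge n+1$, its kernel is spanned by the tuples with $t_i=v_jt$, $t_j=-v_it$ for some $i\ne j$ and $t\in M_{k-1}$, and all other entries zero.

For $\Phi\in{\rm Hom}(M_k,R_k)$ put $\|\Phi\|=\sup_{s\in M_k^+}\|\Phi(s)\|$.

**Proposition 1:**

*Fix a system of charts, of some level $m$ in the Drinfeld case. Let $\Phi_n\in{\rm Hom}(M_n,R_n)$ satisfy $({\rm R}_n)$. If $n\ge e+1$, it is enough that this hold on a dense subset of $\mathcal S^{n+1}$. Then there are $\Phi_k\in{\rm Hom}(M_k,R_k)$, for $k>n$, such that*
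$$(*)\qquad\Phi_{k+1}(v_0,\dots,v_k)(v_it)=\Phi_k(v_0,\dots,\widehat{v_i},\dots,v_k)(t)$$
*for all $k\ge n$, all $i$, and all $t\in M_k$. There is a constant $C$ with $\|\Phi_{k+1}\|\le C\|\Phi_k\|$ for all large $k$. In the Drinfeld case one may take $C=|\pi|^{-m}$.*

Proof: Suppose that $\Phi_k$ has been constructed and satisfies $({\rm R}_k)$ on a dense set. Let $R$ be a factor of $R_{k+1}$, and view the $v_i$ as elements of $R\otimes V$. We have $R$-linear maps
$$\kappa:(R\otimes M_k)^{k+1}\to R\otimes M_{k+1},\qquad\psi:(R\otimes M_k)^{k+1}\to R,$$
where $\psi((t_i))=\sum_i\Phi_k(v_0,\dots,\widehat{v_i},\dots,v_k)(t_i)$. Evaluation at points of the dense set shows that $\psi$ kills $\ker\kappa$. So $\psi$ defines a linear form on ${\rm im}\,\kappa$. Any extension of this form to $R\otimes M_{k+1}$ satisfies $(*)$.

Suppose $k\ge e+1$. By (K1) and flatness, the cokernel of $\kappa$ is supported in codimension at least two. Since $R$ is regular, ${\rm Ext}^1_R({\rm coker}\,\kappa,R)=0$, and the extension exists.

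The only other possibility is $k=n=d$ in the Drinfeld case. For $s\in M_{d+1}=VM_d$, Cramer's rule gives $\det(v)s=\kappa(t)$ for some $t$. By $({\rm R}_d)$, the function $\psi(t)$ vanishes at all $K$-points where $\det v=0$. By Lemma 2.1.i we may put $\Phi_{d+1}(s)=\psi(t)/\det v$. This is the required extension.

In both cases $(*)$ shows that $\Phi_{k+1}$ satisfies $({\rm R}_{k+1})$ for the tuples listed in (K2). So it satisfies $({\rm R}_{k+1})$ outside $Z_{k+2}$, and the induction continues.

We turn to the estimate. For $k=n$ the cokernel of $\kappa$ is a torsion module. So there is a $\Delta\in R_{n+1}$, nonzero in every factor, with
$$\Delta M_{n+1}^+\subseteq\sum_{i=0}^nv_i\,(R_{n+1}^\circ\otimes M_n^+).$$
Multiply this by ${\rm Sym}^{k-n}(V^+)$ and apply $(*)$. We get $\|\Delta\cdot\Phi_{k+1}(s)\|\le\|\Phi_k\|$ for all $s\in M_{k+1}^+$, where $\Delta$ is viewed as a function of the first $n+1$ variables. The norm on each factor is multiplicative. So we may take for $C^{-1}$ the least of the norms of the components of $\Delta$.

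In the Drinfeld case, for $k\ge\max(n,d)$, we argue in the same way with the inclusion of Lemma 2.1.ii multiplied by $M_k^+$. This gives $C=|\pi|^{-m}$. □

**Theorem 2:**

*i. The map $\beta:\mathcal F(\mathcal X)'\to\mathcal B_n(\mathcal F)$ is a topological isomorphism.*

*ii. In the Drinfeld case it restricts, for every $m\ge0$, to an isomorphism of Banach spaces*
$$\mathcal F(\mathcal X_m)'\xrightarrow{\ \cong\ }\mathcal B_n(\mathcal F)\cap{\rm Hom}(M_n,R_n),$$
*where $R_n$ is formed with the system of level $m$.*

Proof: Suppose $\beta(\lambda)=0$. The functions $\lambda(s/(v_1\cdots v_k))$ are continuous on $\mathcal S^k$ and satisfy $(*)$. By (K1) and induction on $k$ they vanish outside $Z_k$, hence everywhere. So $\lambda=0$ by Lemma 1.1.

Let $\Phi_n\in\mathcal B_n(\mathcal F)$. Choose a system of charts for which it lies in ${\rm Hom}(M_n,R_n)$, apply Prop. 1, and put
$$\lambda\Big(\frac s{v_1\cdots v_k}\Big):=\Phi_k(v_1,\dots,v_k)(s).$$
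By $(*)$ the right hand side does not change if a vector is inserted anywhere in the list and $s$ is multiplied by it. Two equal fractions acquire identical lists and numerators after finitely many such operations. So $\lambda$ is a well defined linear form on $\mathcal F_{\rm alg}$.

By Prop. 1 and Lemma 1.1, $\lambda$ is continuous on $\mathcal F(\mathcal X_m)$ as soon as $|\pi|^{-m}\ge C$. In the Drinfeld case this holds when $m$ is the level of the system. Clearly $\beta(\lambda)=\Phi_n$. Together with Lemma 1.2, this shows that the maps in i. and ii. are continuous bijections. The open mapping theorem finishes the proof. □

The map $\beta$ is visibly equivariant for any subgroup of $G$ which preserves $\mathbf C$ and acts on $\mathcal F$.

For an example outside the Drinfeld case, embed a Lagrangian Grassmannian by its Plücker coordinates. Let $\mathbf C$ be the cone of linear forms $z\mapsto L\wedge z$ with $L$ Lagrangian, and let $\mathcal F$ be a vector bundle on the Grassmannian. Then $\mathcal F(\mathcal X)$ is the space of sections on the $p$-adic Siegel half space, and Thm. 2.i computes its dual.

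**Remark 3:**

*In the Drinfeld case, if $\mathcal F$ has positive rank and $n<d$, then $\beta$ is not injective.*

Proof: On the region $|x_0|>\dots>|x_d|>|\pi x_0|$ of $\mathcal X$, every nonzero $v\in V$ has a single dominant term. The coefficient of $\xi$ in the Laurent expansion on this region is a continuous linear form $\rho$ on $\Omega^d(\mathcal X)$.

Choose a nonzero homomorphism $\varphi:\mathcal F\to\Omega^d$ over $\{x_0\ne0\}$. Multiplying a suitable section by a Laurent monomial shows that $\rho\varphi\ne0$. On the other hand, $\varphi(s/(v_1\cdots v_n))$ is a polynomial times $\Theta/(x_0^av_1\cdots v_n)$. At most $n+1\le d$ of the variables occur with negative exponents in its Laurent expansion. Hence $\beta(\rho\varphi)=0$. □

The sheaf $\mathcal O(-k)$ is $k$-regular and has $M_n=0$ for $n<k$. So for line bundles the range $n\ge\max(d,k)$ in Thm. 2 is exact.

From now on we are in the Drinfeld case. Let $\mathcal H$ be the compact manifold of $K$-rational hyperplanes, and let $\mathcal Z\subseteq C^{\rm an}(\mathcal H^{d+1},K)$ be the closed subspace described in (A).

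**Corollary 4:**

*The map $\lambda\mapsto\lambda(\xi(v_0,\dots,v_d))$ is a $G$-equivariant topological isomorphism $\Omega^d(\mathcal X)'\to\mathcal Z$.*

Proof: Take $n=d+1$. Then $M_n=K\Theta$, and we regard $\Phi=\beta(\lambda)$ as a scalar function. The relation $({\rm R}_n)$ says that $\sum c_i\Phi(v_0,\dots,\widehat{v_i},\dots,v_{d+1})=0$ whenever $\sum c_iv_i=0$. One such linear relation is given by $c_i=(-1)^i\det(v_0,\dots,\widehat{v_i},\dots,v_{d+1})$. It is the only one, up to a scalar, if the $v_i$ span $V$.

Thus $\Phi\mapsto\det\cdot\,\Phi$ is a continuous injection $\mathcal B_n(\Omega^d)\to\mathcal Z$. Conversely, let $f\in\mathcal Z$. By Lemma 2.1.i, $f/\det$ extends to a locally analytic function on $\mathcal S^{d+1}$. It satisfies $({\rm R}_n)$ on the dense set of spanning tuples, and hence everywhere by Prop. 1. Now apply Thm. 2 and the open mapping theorem. □

## 4. Matrix coefficients

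The function $I(\lambda)$ sees only configurations of hyperplanes in general position. To apply Thm. 3.2 we must show that its analyticity propagates to the degenerate configurations.

In this section $\mathcal F$ is a homogeneous vector bundle on $\mathbb P^d$, and $A$ is the graded ring obtained from ${\rm Sym}(V)$ by inverting all nonzero $v\in V$. We repeatedly use the identity
$$({\rm PF})\qquad v^{-a}v'^{-b}=\sum_{j=1}^{\max(a,b)}(c_jv^{-j}+c'_jv'^{-j})(v'-v)^{j-a-b}\qquad(a,b\ge1),$$
in which $c_j,c'_j$ are integers. It follows by iterating the case $a=b=1$.

A *family* in $A$ is a map $\eta$ from a locally analytic manifold to $A$ which locally has the form $s(y)/(v_1(y)\cdots v_k(y))$. Here the $v_i$ are locally analytic maps to $V\setminus\{0\}$, and $s$ is a locally analytic map to a finite dimensional subspace of ${\rm Sym}(V)$. Families in $\mathcal F_{\rm alg}$ are defined in the same way, with $s$ taking values in $M_k$.

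In coordinates centered at a given point, the $v_i(y)$ are units of $A[[y]]$. So $\eta$ has a formal expansion $\hat\eta$, with coefficients in $A$ or $\mathcal F_{\rm alg}$. Clearing denominators shows that it is independent of the presentation.

Orbit maps $g\mapsto g\eta$ are families. The action of $D\in\mathcal D(G)$ on $\eta$ is obtained by applying $D$ to their formal expansions. In particular, $\mathcal U\eta$ is the span of the coefficients of the expansion at $g=1$.

**Lemma 1:**

*i. $A$ is spanned by the elements $gx^\nu$ with $g\in G_0$ and $\nu\in\mathbb Z^{d+1}$.*

*ii. For $a\ge1$ put $\epsilon_a=(x_0\cdots x_{d-1})^{-1}x_d^{-a}$. Then $\mathcal U\epsilon_a$ is the space of all Laurent polynomials of degree $-d-a$.*

*iii. If $n\ge d+1$ and $\mathcal F$ is $n$-regular, then $M_n\epsilon_{n-d}$ generates $\mathcal F_{\rm alg}$ over $\mathcal D(G_0)$.*

Proof: i. The span $A'$ in question is $G_0$-invariant. So it suffices to show that $x^\nu v^b\in A'$ for all $\nu$, all $b\in\mathbb Z$ and all $v\ne0$. We use induction on the number of nonzero coordinates of $v$.

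After permuting and scaling, $v=x_0+y$ with $y\in\sum_{i\ge1}ox_i$, and we may assume $y\ne0$. By (PF) or the binomial theorem, $x_0^{\nu_0}v^b$ is a linear combination of products $x_0^iy^j$ and $v^iy^j$. The element of $G_0$ which sends $x_0$ to $v$ and fixes the other $x_i$ carries the first kind to the second. The induction hypothesis for $y$ now applies.

ii. Substitute $x_i\mapsto x_i-t_ix_{i+1}$ in $\epsilon_a$, with indices modulo $d+1$. The coefficient of $t^k$ is $\binom{a+k_d-1}{k_d}x^\nu$, where $\nu$ has sum $-d-a$ and
$$k_i=k_d-\sum_{j\le i}(\nu_j+1)\qquad\text{for }i<d .$$
Since $(1-t)^{-a}$ is not a polynomial, the binomial coefficient is nonzero in $K$ for infinitely many $k_d$. Taking such a $k_d$ large, we obtain any prescribed $\nu$.

iii. We have $\mathcal F_{\rm alg}=M_nA_{-n}$, and $A_{-n}=\mathcal D(G_0)\epsilon_{n-d}$ by i. and ii. Let $(s_i)$ be a basis of $M_n$. For $s\in M_n$ write $g^{-1}s=\sum c_i(g)s_i$. Then
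$$(1)\qquad s\cdot g\eta=\sum_ic_i(g)\,g(s_i\eta)\qquad\text{for }\eta\in A_{-n}.$$
Now compare formal expansions at the points of $G_0$. □

**Definition:**

*A linear form $\lambda$ expands a family $\eta$ at a point if $\lambda\circ\eta$ is analytic near that point with Taylor series $\lambda(\hat\eta)$.*

This property is preserved by sums of families, by multiplication with scalar locally analytic functions, and by pull-back along locally analytic maps. The geometric series shows that any $\lambda\in\mathcal F(\mathcal X)'$ expands every family in $\mathcal F_{\rm alg}$. The next lemma allows us to test the property on a blow-up.

**Lemma 2:**

*Let $\eta(q,y)$ be a family defined near the origin of $K^a\times K^b$, and let $l\ge0$. Suppose that $\lambda$ expands $q\mapsto\eta(q,0)$ at $0$, and expands $(q,t,z)\mapsto t^l\eta(q,tz)$ at $(0,0,z^0)$ for every unimodular $z^0\in o^b$. Then $\lambda$ expands $\eta$ at the origin.*

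Proof: We may assume $b\ge1$. Write $\lambda(\hat\eta)=\sum q^\alpha F_{\alpha,j}(y)$ with $F_{\alpha,j}$ homogeneous of degree $j$. By hypothesis the series $\sum q^\alpha t^{j+l}F_{\alpha,j}(z)$ converges on a polydisc of some radius $\varepsilon\le1$ about $(0,0,z^0)$.

The Gauss norm of a polynomial of degree at most $j$ is at most $\varepsilon^{-j}$ times its norm on the polydisc of radius $\varepsilon$ about $z^0$. Hence $\varepsilon^{|\alpha|+2j}\|F_{\alpha,j}\|$ is bounded, and $\lambda(\hat\eta)$ converges near the origin to a function $F$.

The functions $t^lF(q,tz)$ and $t^l\lambda(\eta(q,tz))$ are analytic near each point $(0,0,z^0)$, with the same Taylor series. The unimodular vectors form a compact set. So $F=\lambda\circ\eta$ at all small $(q,y)$ with $y\ne0$. The first hypothesis gives the same for $y=0$. □

**Proposition 3:**

*A linear form $\lambda$ on $A$ which expands all orbit maps at all points expands every family at every point.*

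Proof: Let $V_r$ be the span of $x_0,\dots,x_r$. We prove by induction on $r$ that $\lambda$ expands all families
$$g\Big(\frac s{v_1\cdots v_k\,(x_{r+1}\cdots x_d)^a}\Big)$$
in which $g\in G$, $s\in{\rm Sym}(V)$ and $v_i\in V_r\setminus\{0\}$ vary locally analytically. For $r=0$ these are combinations of pull-backs of orbit maps. The case $r=d$ is the assertion.

Let $r\ge1$. Since $K$ is infinite, a constant change of basis in $V_r$, absorbed into $g$, arranges that no $v_i$ lies in $V_{r-1}$ near the given point. After scaling, $v_i\in x_r+V_{r-1}$. So it suffices to treat the more general families
$$(2)\qquad g\Big(\frac s{v_1^{a_1}\cdots v_k^{a_k}\,u_1\cdots u_h\,(x_{r+1}\cdots x_d)^a}\Big),\qquad v_i\in x_r+V_{r-1},\quad u_j\in V_{r-1}\setminus\{0\}.$$
We use a second induction, on $k$, with $h$ and the exponents arbitrary.

If $k=1$, then $v_1=\gamma x_r$, where $\gamma\in G$ fixes the other basis vectors and depends analytically on $v_1$. Absorbing $\gamma$ into $g$ reduces us to the case $r-1$. The case $k=0$ is contained in the case $r-1$.

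Let $k\ge2$. We may take $s$ constant and $g$, the $u_j$ and the $v_i$ as independent variables. Put $y=v_2-v_1\in V_{r-1}$. Where $y\ne0$, the identity (PF) writes (2) as a sum of families of the same kind with $k-1$ in place of $k$, the vector $y$ being counted among the $u_j$.

At a point where $y=0$ we apply Lemma 2, with $q$ the remaining variables. The restriction to $y=0$ is a family (2) with $k-1$ in place of $k$. After substituting $y=tz$ we have
$$t^{a_1+a_2}\,v_1^{-a_1}(v_1+tz)^{-a_2}=\sum_{j\ge1}t^j\big(c_jv_1^{-j}+c'_j(v_1+tz)^{-j}\big)z^{j-a_1-a_2}.$$
This follows from (PF) for $t\ne0$, and both sides vanish for $t=0$. Each term on the right again gives a family (2) with $k-1$ in place of $k$. So the hypotheses of Lemma 2 hold. □

For $\lambda\in\mathcal F(\mathcal X)'$ and $\eta\in\mathcal F_{\rm alg}$ put $c_\lambda(\eta)(g)=\lambda(g\eta)$.

**Theorem 4:**

*Let $G'=G$ or $G_0$. Then $\lambda\mapsto c_\lambda$ is a bijection*
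$$\mathcal F(\mathcal X)'\xrightarrow{\ \cong\ }{\rm Hom}_{\mathcal D(G')}\big(\mathcal F_{\rm alg},C^{\rm an}(G',K)\big).$$
*If $\eta_1,\dots,\eta_r$ generate $\mathcal F_{\rm alg}$ over $\mathcal D(G_0)$, then $\lambda\mapsto(c_\lambda(\eta_i))_i$ is a $G'$-equivariant topological isomorphism onto the closed subspace of $C^{\rm an}(G',K)^r$ defined by the $\mathcal D(G')$-linear relations among the $\eta_i$.*

Proof: A continuous $\lambda$ expands orbit maps, so $c_\lambda$ is $\mathcal D(G')$-linear. It determines $\lambda$ by Lemma 1.1.

Conversely, let $c$ be $\mathcal D(G')$-linear, and put $\lambda(\eta)=c(\eta)(1)$. Then $c(\eta)(g)=\lambda(g\eta)$ for $g\in G'$, and $(\mathfrak zc(\eta))(1)=\lambda(\mathfrak z\eta)$ for $\mathfrak z\in\mathcal U$. So $\lambda$ expands all orbit maps at $1$, and by translation at all points.

Fix $n\ge d+1$ such that $\mathcal F$ is $n$-regular. For $s\in M_n$, consider the linear form $\eta\mapsto\lambda(s\eta)$ on $A_{-n}$, extended by zero to the other degrees. By (1) it expands all orbit maps. By Prop. 3, the function $\lambda(s/(v_1\cdots v_n))$ is therefore locally analytic on all of $(V\setminus\{0\})^n$.

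These functions satisfy $({\rm R}_n)$ because $\lambda$ is linear. By Thm. 3.2 they form the boundary value of a continuous $\lambda'$. The difference $\lambda-\lambda'$ expands orbit maps and vanishes on the orbits of the elements of $M_n\epsilon_{n-d}$. So it is zero by Lemma 1.iii. This proves the bijectivity.

The map $\lambda\mapsto(c_\lambda(\eta_i))_i$ is continuous, because $g\mapsto g\eta_i$ is locally analytic with values in each $\mathcal F(\mathcal X_m)$. For $G'=G_0$ it is a bijection between spaces of compact type, hence a topological isomorphism. For $G'=G$ its inverse factors through restriction to $G_0$, and so is continuous too. □

## 5. The ideal $\mathfrak a$

Write $\Omega$ for $\Omega^d_{\rm alg}$. By Lemma 4.1.iii it is generated by $\xi$ over $\mathcal D(G_0)$. To make Thm. 4.4 explicit for $\Omega^d$, we need generators of the annihilator $\mathfrak a\subset\mathcal D(G)$ of $\xi$.

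Let $\mathcal L\subset\Omega$ be the span of the forms $x^\mu\xi$ with $\sum\mu_i=0$. By Lemma 4.1.ii we have $\mathcal L=\mathcal U\xi$. Put $\mathfrak b=\mathfrak a\cap\mathcal U$. Let $\mathfrak j$ be the annihilator of $\Omega$ in $\mathcal U$; it is a two-sided ideal, invariant under conjugation by $G$.

In characteristic zero, let $L_{ij}\in\mathfrak g$ be the matrix units, and let $\mathfrak t$ be the Lie algebra of $T$. Let $\mathfrak q$ be the span of the elements
$$Q_{ijkl}=(L_{ij}-\delta_{ij})L_{kl}-(L_{il}-\delta_{il})L_{kj}.$$
It is invariant under conjugation by $G$. Since $L_{ij}(F\Theta)=\partial_j(x_iF)\Theta$, the element $Q_{ijkl}$ acts on $F$ as $x_i(\partial_j\partial_l-\partial_l\partial_j)x_k=0$. Hence $\mathfrak q\subset\mathfrak j$. On functions $L_{ij}$ acts as $\sum_ag_{ai}\,\partial/\partial g_{aj}$, and a direct computation gives
$$(1)\qquad Q_{ijkl}f=\det(g)\sum_{a,b}g_{ai}g_{bk}\Big(\frac{\partial^2}{\partial g_{aj}\partial g_{bl}}-\frac{\partial^2}{\partial g_{al}\partial g_{bj}}\Big)\frac f{\det}.$$

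The characteristic zero part of the next lemma is essentially [ST] Prop. 4.4.

**Lemma 1:**

*We have $\mathfrak b=\mathfrak j+\mathcal U\cdot\mathcal U^+(T)$. In characteristic zero, $\mathfrak b=\mathcal U\mathfrak q+\mathcal U\mathfrak t$.*

Proof: The right hand sides lie in $\mathfrak b$. In characteristic zero, the associated graded module of $\mathcal U/(\mathcal U\mathfrak q+\mathcal U\mathfrak t)$ is a quotient of
$$K[L_{ij}]/(L_{ii},\ L_{ij}L_{kl}-L_{il}L_{kj}).$$
In this ring a monomial depends only on its multisets of first and second indices, and it vanishes if they meet. So the weight spaces have dimension at most one. Every weight of the root lattice occurs in $\mathcal U/\mathfrak b\cong\mathcal L$, and both equalities follow.

In characteristic $p$, it suffices to consider a weight vector $\mathfrak z\in\mathfrak b$. Choose $p^r$ larger than its order. Then $\mathfrak z$ commutes with multiplication by $p^r$-th powers of rational functions. So it kills $x^\mu\xi$ whenever $p^r$ divides $\mu$.

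There is an $\mathfrak h\in\mathcal U^+(T)$ which acts on $x^\mu\xi$ by the scalar $1-\prod_i\binom{\mu_i-1}{p^r-1}$. This scalar is $0$ if $p^r$ divides $\mu$, and $1$ otherwise. Hence $\mathfrak z-\mathfrak z\mathfrak h$ kills $\mathcal L$. Every element of $\Omega$ is an element of $\mathcal L$ divided by an arbitrarily high $p$-power of a rational function. So $\mathfrak z-\mathfrak z\mathfrak h\in\mathfrak j$. □

Let $\tau\in G$ send $x_1$ to $x_0+x_1$, and let $\tau'\in G$ send $x_0$ to $x_0+x_1$; both fix the other basis vectors. Let $\mathfrak s$ be the left ideal of $\mathbb Z[G]$ generated by
$$\delta_w-{\rm sgn}(w)\quad(w\in N)\qquad\text{and}\qquad1-\delta_\tau-\delta_{\tau'} .$$
These elements kill $\xi$. A function on $G$ is killed by $\mathfrak s$ if and only if it is alternating, is invariant under scaling of columns, and satisfies the three term relation in (B).

**Lemma 2:**

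*The classes of the elements of $U$ span $\mathbb Z[G]/\mathfrak s$.*

Proof: Call the least $i$ for which $x_i$ occurs in a vector its leading index. Suppose two vectors $a,b$ of a basis have the same leading index. Scale them so that $a+b$ has a larger one. Modulo $\mathfrak s$, the basis is the sum of the two bases obtained by replacing $a$, respectively $b$, with $a+b$. Both have a larger sum of leading indices.

So the process ends with bases whose leading indices are distinct. Up to scaling and permutation these are the elements of $U$. □

**Theorem 3:**

*The left ideal $\mathfrak a$ is generated by $\mathfrak s$ and $\mathfrak b$.*

Proof: Let $\tilde\Omega$ be the quotient of $\mathcal D(G)$ by the left ideal they generate, and let $\tilde\xi$ be the class of $1$. We must show that the surjection $\tilde\Omega\to\Omega$ is injective.

The submodule $\tilde{\mathcal L}=\mathcal U\tilde\xi$ is $N$-invariant and maps isomorphically onto $\mathcal L$. Each translate $g\tilde{\mathcal L}$ is a $\mathcal U$-submodule which maps injectively to $\Omega$. By Lemma 2,
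$$\tilde\Omega=\sum_{u\in U}u\tilde{\mathcal L}.$$
For $J\subseteq\{0,\dots,d\}$ let $\tilde{\mathcal L}_J\subseteq\tilde{\mathcal L}$ correspond to the forms with no pole along $x_j=0$ for $j\in J$. These forms are spanned by the $x^\mu\xi$ with $\mu_j\ge1$ for $j\in J$.

We claim that $\tau\tilde{\mathcal L}_{\{1\}}=\tilde{\mathcal L}_{\{1\}}$. Let $S$ be the torus whose element $s(t)$ multiplies $x_1$ by $t$ and fixes $x_0+x_1,x_2,\dots,x_d$. It lies in $\tau'T\tau'^{-1}$, so $\mathcal U^+(S)$ kills $\tau'\tilde\xi$. From $\tilde\xi=\tau\tilde\xi+\tau'\tilde\xi$ we obtain
$$\mathcal U^+(S)\tilde\xi\subseteq\tilde{\mathcal L}\cap\tau\tilde{\mathcal L}.$$
Now $s(t)\xi=\sum_{k\ge0}(t-1)^k(x_1/x_0)^k\xi$. So the left hand side contains the lifts of $(x_1/x_0)^k\xi$ for all $k\ge1$.

By Lemma 4.1.ii in the variables $x_2,\dots,x_d,x_0$, the $\mathcal U$-module generated by $(x_1/x_0)^k\xi$ contains all $x^\mu\xi$ with $\mu_1=k$. (For $d=1$ this is trivial.) Hence $\tilde{\mathcal L}_{\{1\}}\subseteq\tau\tilde{\mathcal L}$. The two subspaces $\tilde{\mathcal L}_{\{1\}}$ and $\tau\tilde{\mathcal L}_{\{1\}}$ of $\tau\tilde{\mathcal L}$ have the same image in $\Omega$. So they are equal, as claimed.

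Conjugating by $N$, we see that each substitution $x_j\mapsto x_j+tx_i$ preserves $\tilde{\mathcal L}_{\{j\}}$. It then preserves $\tilde{\mathcal L}_J$ whenever $j\in J$, as one checks in $\Omega$. An element of $U$ which fixes all $x_k$ with $k\notin J$ is a product of such substitutions. Therefore
$$(2)\qquad u\tilde{\mathcal L}_J=u'\tilde{\mathcal L}_J\qquad\text{if }u,u'\in U\text{ and }ux_k=u'x_k\text{ for all }k\notin J .$$

Consider the forms $\omega=z_0^{\nu_0}\cdots z_d^{\nu_d}\,\Theta$ with $\sum\nu_i=-d-1$, where for each $i$

- either $\nu_i\ge0$ and $z_i=x_i$,
- or $\nu_i<0$ and $z_i\in x_i+\sum_{j>i}Kx_j$.

These forms are linearly independent, and $u\mathcal L$ is spanned by those with $z_i=ux_i$ whenever $\nu_i<0$. Both facts follow from the partial fraction expansion in $x_0$ over $K(x_1,\dots,x_d)$ and induction on the number of variables; this is the decomposition of [GV].

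Given $\omega$, put $J=\{i:\nu_i\ge0\}$. For each $u\in U$ with $ux_i=z_i$ for $i\notin J$, the form $\omega$ has a unique lift in $u\tilde{\mathcal L}$, and this lift lies in $u\tilde{\mathcal L}_J$. By (2) it does not depend on $u$. These lifts span every $u\tilde{\mathcal L}$, hence $\tilde\Omega$, and their images in $\Omega$ are linearly independent. □

## 6. Boundary values on $G/P$

It remains to pass from $G$ to the flag manifold. For a set $J$ of simple roots let $P_J\supseteq P$ be the corresponding parabolic subgroup. The locally analytic Steinberg representation is
$${\rm St}^{\rm an}=C^{\rm an}(G/P,K)\Big/\sum_{J\ne\emptyset}C^{\rm an}(G/P_J,K).$$

The simplices of the Tits building of $G$ are the points of the spaces $G/P_J$, including the empty simplex $G/G$. We use the augmented integral chain complex, whose boundary $\partial$ is an alternating sum of projections. Functions on simplices are extended linearly to chains. The standard apartment has the fundamental cycle
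$$\mathbf a=\sum_{w\in W}{\rm sgn}(w)\,ww_0P .$$
The symmetrization of a function $\phi$ on $G/P$ is $(\Sigma\phi)(g)=\phi(g\mathbf a)$.

The chain $g\mathbf a$ is the signed sum of the flags obtained by ordering the columns $v_0,\dots,v_d$ of $g$. Separate the orderings according to whether $v_0$ precedes $v_1$. This gives $g\mathbf a=F(v_0)-F(v_1)$, where $F(v)$ depends only on the line $Kv$, the plane $Kv_0+Kv_1$, and $v_2,\dots,v_d$. Hence $\mathfrak s$ kills $\mathbf a$.

For $u\in U$, the only chamber of $u\mathbf a$ in the big cell $Uw_0P/P$ is $uw_0P$. So these chains are linearly independent. With Lemma 5.2 we obtain
$$(1)\qquad\mathbb Z[G]/\mathfrak s\xrightarrow{\ \cong\ }\mathbb Z[G]\,\mathbf a .$$

Call a map from $G/P_J$ to chains *locally analytic* if, on each piece of a finite partition into compact open sets, it is a fixed integral combination of locally analytic maps to spaces $G/P_{J'}$.

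**Lemma 1:**

*There is a locally analytic map $h$ of degree $+1$, defined on the simplices which are not chambers, with $\partial h+h\partial=1$ on these simplices. On each piece of a finite partition of $G/P$ into compact open sets, the cycle $r(c)=c-h\partial c$ has the form $\sum_in_i\,\gamma_i(c)\,\mathbf a$, with $n_i\in\mathbb Z$ and locally analytic maps $\gamma_i$ to $G$.*

Proof: Let $\sigma_J$ be the base point of $G/P_J$. The open cells $U^+\sigma_J$ form a subcomplex $O$. We first construct a $U^+$-equivariant homotopy $h^0$ from chains on $O$ to chains on the building.

The stabilizer of $\sigma_J$ in $U^+$ is generated by the root subgroups of $U^+$ belonging to $J$. Its fixed set $\mathcal A_J$ in the standard apartment is an intersection of $\#J$ hemispheres with linearly independent normals. So $\mathcal A_J$ is contractible for $J\ne\emptyset$. It contains $\sigma_J$, and it contains $\mathcal A_{J'}$ for $J'\supseteq J$.

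By descending induction on $J\ne\emptyset$, choose a chain $h^0\sigma_J$ in $\mathcal A_J$ whose boundary is the cycle $\sigma_J-h^0\partial\sigma_J$. Then $h^0(u\sigma_J):=u\,h^0\sigma_J$ is well defined. It is analytic on $U^+\sigma_J$, because $U^+\to U^+\sigma_J$ has an algebraic section, and it satisfies $\partial h^0+h^0\partial=1$.

The chain $\sigma_\emptyset-h^0\partial\sigma_\emptyset$ is a top cycle of the standard apartment, so it equals $l\mathbf a$ for an integer $l$. Consequently any cycle $z=\sum n_iu_i\sigma_\emptyset$ in $O$ satisfies
$$(2)\qquad z=z-h^0\partial z=l\sum n_iu_i\mathbf a .$$

We now define $h$ by induction on the dimension. If it is defined on the faces of $\sigma$, then $z(\sigma)=\sigma-h\partial\sigma$ is a cycle which depends locally analytically on $\sigma$. Any finite set of simplices lies in some translate $gO$, since $G$ is Zariski dense in the algebraic group. Lying in $gO$ is an open condition. So $G/P_J$ has a finite partition into compact open sets, on each of which the terms of $z(\sigma)$ lie in a fixed $gO$.

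If $J\ne\emptyset$, put $h\sigma=g\,h^0g^{-1}z(\sigma)$ on such a piece; its boundary is $z(\sigma)$. If $J=\emptyset$, apply (2) to $g^{-1}z(\sigma)$. □

**Proposition 2:**

*The symmetrization induces a $G$-equivariant topological isomorphism*
$$\Sigma:{\rm St}^{\rm an}\xrightarrow{\ \cong\ }C^{\rm an}(G,K)^{\mathfrak s=0}.$$

Proof: The map is continuous, and it is well defined because $\mathbf a$ is a cycle killed by $\mathfrak s$. If $\Sigma\phi=0$, then $\phi\circ r=0$ by Lemma 1. So $\phi=(\phi\circ h)\circ\partial$ is a sum of locally analytic functions on spaces $G/P_J$ with $J\ne\emptyset$. This proves injectivity.

By (1), a function $f$ killed by $\mathfrak s$ defines an additive map $\tilde f$ on $\mathbb Z[G]\mathbf a$ with $\tilde f(g\mathbf a)=f(g)$. By Lemma 1, the function $\phi=\tilde f\circ r$ is locally analytic and depends continuously on $f$. Since $r$ is the identity on cycles, $\Sigma\phi=f$. □

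We write $\mathfrak z\mapsto\check{\mathfrak z}$ for the anti-automorphism of $\mathcal U$ induced by $g\mapsto g^{-1}$. By the density of $\Omega$, the ideal $\check{\mathfrak j}$ is the annihilator of $\Omega^d(\mathcal X)'$ in $\mathcal U$.

Recall also the content of [ST] Thm. 3.10. In characteristic zero, $I$ is a composite of continuous injections
$$\Omega^d(\mathcal X)'\xrightarrow{\ I_{\rm o}\ }\big[C(G/P,K)/C_{\rm inv}(G/P,K)\big]^{\sigma\mathfrak a=0}_{\rm an}\xrightarrow{\ \Sigma\ }C^{\rm an}(G,K)^{\mathfrak a=0}.$$
The middle term consists of those analytic vectors of the continuous Steinberg representation whose symmetrization is killed by $\mathfrak a$.

**Theorem 3:**

*Let $K$ be a non-archimedean local field of any characteristic.*

*i. The map $I$ is a $G$-equivariant topological isomorphism*
$$\Omega^d(\mathcal X)'\xrightarrow{\ \cong\ }C^{\rm an}(G,K)^{\mathfrak a=0}=\{f\in C^{\rm an}(G,K):\ \mathfrak sf=0,\ \mathfrak jf=0\}.$$
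*In characteristic zero, the condition $\mathfrak jf=0$ may be replaced by the second order equations in (B).*

*ii. The map $\Sigma^{-1}\circ I$ is a $G$-equivariant topological isomorphism*
$$\Omega^d(\mathcal X)'\xrightarrow{\ \cong\ }({\rm St}^{\rm an})^{\check{\mathfrak j}=0}.$$
*In characteristic zero, $\check{\mathfrak j}$ may be replaced by $\check{\mathfrak q}$.*

*iii. In characteristic zero, $I_{\rm o}$ is a topological isomorphism onto the middle term above, and every class $I_{\rm o}(\lambda)$ is represented by a locally analytic function on $G/P$.*

Proof: i. The isomorphism is Thm. 4.4 for the generator $\xi$ of $\Omega$. A function killed by $\mathfrak s$ is right $T$-invariant, so it is killed by $\mathcal U^+(T)$. The description of the target now follows from Thm. 5.3, Lemma 5.1, and formula (1) of section 5.

ii. Differentiating the identity $(\Sigma\phi)(gg')=(g'^{-1}g^{-1}\phi)(\mathbf a)$ in $g'$ gives
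$$(\mathfrak z\,\Sigma\phi)(g)=\Sigma\big(({\rm Ad}(g)\check{\mathfrak z})\phi\big)(g)\qquad\text{for }\mathfrak z\in\mathcal U .$$
The ideal $\mathfrak j$ is invariant under conjugation, and $\Sigma$ is injective on ${\rm St}^{\rm an}$. So $\mathfrak j$ kills $\Sigma\phi$ if and only if $\check{\mathfrak j}$ kills the class of $\phi$. The same holds for $\mathfrak q$. Now use i. and Prop. 2.

iii. If a composite of two continuous injections is a topological isomorphism, then so is each of them. By Prop. 2, $I(\lambda)=\Sigma\phi$ with $\phi$ locally analytic. Since $\Sigma$ is injective on the continuous Steinberg representation ([BS] §3), $\phi$ represents $I_{\rm o}(\lambda)$. □

To finish, we locate the filtration of [ST]. Assume that $K$ has characteristic zero. By [ST] Cor. 6.3, the step $\Omega^d(\mathcal X)^j$ is the closed span of the $G$-translates of those $x^\mu\xi$ for which at least $j$ of the $\mu_i$ are positive. It corresponds to the stratification of $(d+1)$-tuples of linear forms by rank.

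**Corollary 4:**

*For $0\le j\le d$, a linear form $\lambda\in\Omega^d(\mathcal X)'$ vanishes on $\Omega^d(\mathcal X)^j$ if and only if $\beta(\lambda)(v_0,\dots,v_d)=0$ whenever the $v_i$ span a subspace of dimension at most $d+1-j$.*

Proof: Suppose the $v_i$ span such a subspace. Partial fractions inside that subspace write $\Theta/(v_0\cdots v_d)$ as a sum of forms with poles along at most $d+1-j$ independent hyperplanes. So this form lies in $\Omega^d(\mathcal X)^j$, which gives one implication.

Conversely, the condition on $\beta(\lambda)$ implies that $\lambda$ kills the $G$-orbit of $\eta=\Theta/(x_j\cdots x_{d-1}x_d^{\,j+1})$. So it kills $\mathcal D(G)\eta$. For $k\ne l$ we have
$$L_{kl}(x^\nu\Theta)=\nu_l\,(x_k/x_l)\,x^\nu\Theta .$$
Starting from $\eta$, we can therefore raise any exponent at the expense of a negative one. This reaches every $x^\nu\Theta$ in $\mathcal L$ with $\nu_0,\dots,\nu_{j-1}\ge0$. The translates of these forms span a dense subspace of $\Omega^d(\mathcal X)^j$. □
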